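\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}
\newtheorem*{cj}{Conjecture}
\newtheorem*{thA}{Theorem \ref{HK}}
\newtheorem*{thB}{Theorem \ref{main}}
\theoremstyle{remark}
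\newtheorem{ex}{Example}[section]
\newtheorem*{pb}{Problem}

\begin{document}

\title{On the lifting of birational automorphisms to universal torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip and Tosatti conjectured that the group of birational automorphisms of a projective Calabi--Yau manifold $X$ has a finite index subgroup whose action lifts to the universal torsor of $X$. We prove this conjecture:
\begin{enumerate}
\item for all projective hyperk\"ahler manifolds, in every dimension and for every Picard number;
\item more generally, whenever every strict Calabi--Yau factor in the Beauville--Bogomolov decomposition of $X$ has Picard number at most $3$.
\end{enumerate}
Integration over local fields shows that the obstruction to lifting has finite order. In the hyperk\"ahler case we then remove it using finite covers of arithmetic hyperbolic manifolds.
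\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Universal torsors were introduced by Colliot-Th\'el\`ene and Sansuc \cite{CTS} for the study of rational points. Let $X$ be a complex projective manifold with $H^1(X,\cO_X)=0$. Its universal torsor is a principal bundle $\cU_X\to X$ with structure group
$$T_X:=\Hom(\Pic(X),\C^*),$$
such that the line bundle associated with a character $m\in\Pic(X)$ of $T_X$ has class $m$. The regular functions on $\cU_X$ form the Cox ring of $X$.

Every automorphism of $X$ lifts to $\cU_X$, and the lift is unique up to $T_X$. A group $\Gamma$ of automorphisms therefore defines an extension
\begin{equation}\label{ext}
1\to T_X\to\tilde\Gamma\to\Gamma\to1,
\end{equation}
and the action of $\Gamma$ lifts if and only if this extension splits. For finite groups this lifting problem has been studied by Hassett and Tschinkel \cite{HT}.

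Following \cite{FT}, we call $X$ a \emph{Calabi--Yau manifold} if, in addition, its canonical bundle is torsion. In this case (\ref{ext}) is defined for every subgroup $\Gamma$ of the group $\Bir(X)$ of birational automorphisms. Filip and Tosatti formulated the following

\begin{cj}[\cite{FT}]
Let $X$ be a projective Calabi--Yau manifold. The action of a finite index subgroup of $\Aut(X)$, and more generally of $\Bir(X)$, lifts to $\cU_X$.
\end{cj}

Their article also contains the following facts:
\begin{itemize}
\item[-] A group of automorphisms which fixes a point of $X$ lifts.
\item[-] Some finite groups acting on Calabi--Yau manifolds do not lift, so passing to a subgroup is necessary.
\item[-] If a group of automorphisms preserves a probability measure, then (\ref{ext}) splits modulo the maximal compact subgroup of $T_X$. The authors point to the integrality of the extension class as the missing ingredient.
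\end{itemize}
Fixed points do not suffice, even in dimension $2$: the automorphism group of a very general Wehler K3 surface has no finite orbit \cite{CD}. A group of birational transformations presents a further difficulty, since it does not act on the points of $X$. Our first result is

\begin{thA}
Let $X$ be a projective hyperk\"ahler manifold. Then $\Bir(X)$ has a torsion free subgroup of finite index which lifts to $\cU_X$.
\end{thA}

Here hyperk\"ahler means irreducible holomorphic symplectic, and no assumption is made on the deformation type.

By the Beauville--Bogomolov theorem \cite{Be}, a projective Calabi--Yau manifold $X$ has a finite \'etale cover
\begin{equation}\label{BB}
A\times Y_1\times\dots\times Y_r,
\end{equation}
where $A$ is an abelian variety and each $Y_i$ is either hyperk\"ahler or \emph{strict} (simply connected, of dimension $d\ge3$, with holonomy $\mathrm{SU}(d)$). We call the $Y_i$ the factors of $X$. Our general result is

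\begin{thB}
Let $X$ be a projective Calabi--Yau manifold all of whose strict factors have Picard number at most $3$. Let $\Gamma\subset\Bir(X)$ be a subgroup and $\cU$ a $\Gamma$-invariant torsor on $X$. Then a finite index subgroup of $\Gamma$ lifts to $\cU$. In particular the conjecture holds for $X$, for both $\Aut(X)$ and $\Bir(X)$.
\end{thB}

Invariant torsors are defined in section \ref{constr}. We do not settle the conjecture when $X$ has a strict factor of Picard number at least $4$.

The proof has two parts. We first show that the class of (\ref{ext}) has finite order for finitely generated groups (Theorem \ref{torsion}). For this we carry the use of an invariant measure, due to Filip and Tosatti over $\C$, to all local fields. The measures are those of Weil \cite{We}, which Batyrev applied to birational Calabi--Yau manifolds in \cite{Ba}.

A class of finite order need not vanish on a subgroup of finite index. To show that ours does, we use the degree $2$ part of Serre's notion of a good group \cite[I.2.6]{Se}. By a theorem of Markman \cite{Ma}, the birational automorphism group of a hyperk\"ahler manifold is, up to a finite kernel, a retract of an arithmetic group of hyperbolic isometries. For these arithmetic groups the required property follows from a theorem of Bergeron, Haglund and Wise \cite{BHW}, as we explain in the appendix.

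\section{The construction of the obstruction class}\label{constr}

\subsection{Invariant torsors}

In this section $X$ is a connected complex projective manifold with torsion canonical bundle. We allow $H^1(X,\cO_X)\neq0$. A Zariski open set $U\subset X$ will be called \emph{big} if its complement has codimension at least $2$. For such a set
$$\Pic(U)=\Pic(X),\qquad \cO(U)^*=\C^*,\qquad \pi_1(U)=\pi_1(X).$$
Since $K_X$ is nef, any $g\in\Bir(X)$ restricts to an isomorphism between big open sets \cite[Theorem 3.52]{KM}. Hence $\Bir(X)$ acts on $\Pic(X)$ by $g\cdot L:=(g^{-1})^*L$.

Let $M$ be a finitely generated abelian group and $T:=\Hom(M,\C^*)$. The \emph{type} of a $T$-torsor $\cU\to X$ is the morphism $\lambda:M\to\Pic(X)$ which sends a character to the associated line bundle. Decomposing $M$ into cyclic groups and using the Kummer sequence, one obtains the following standard fact (see \cite{CTS}).

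\begin{re}\label{type}
On any big open set, the type defines a bijection between isomorphism classes of $T$-torsors and $\Hom(M,\Pic(X))$. The automorphism group of such a torsor is $T$.
\end{re}

When $H^1(X,\cO_X)=0$, the universal torsor $\cU_X$ is the torsor of type $\mathrm{id}_{\Pic(X)}$.

Let $\Gamma$ be a group endowed with a morphism $\Gamma\to\Bir(X)$ and an action on $M$. It acts on $T$ by $(g\cdot t)(m):=t(g^{-1}m)$.

\begin{dt}
A $T$-torsor $\cU$ will be called $\Gamma$-invariant if its type is $\Gamma$-equivariant. A lift of $g\in\Gamma$ is an isomorphism $\tilde g:\cU|_U\to\cU|_{g(U)}$ over $g$ such that
$$\tilde g(tu)=(g\cdot t)\,\tilde g(u)\quad\hbox{for all }t\in T,$$
where $U$ is a big open set mapped isomorphically by $g$ onto a big open set. Two lifts which agree over a big open set are identified.
\end{dt}

Suppose that $\cU$ is $\Gamma$-invariant. Transporting $\cU|_U$ by $g$, and changing its structure group by $t\mapsto g\cdot t$, gives a torsor of type $m\mapsto g\cdot\lambda(g^{-1}m)=\lambda(m)$. By Remark \ref{type}, every $g$ has a lift, unique up to $T$. If $g$ acts biregularly, its lifts are automorphisms of $\cU$. The lifts thus form an extension $\tilde\Gamma$ of $\Gamma$ by $T$.

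Choose a lift $s_g$ of each $g$, and define $c(g,h)\in T$ by
\begin{equation}\label{cocycle}
s_gs_h=c(g,h)s_{gh}.
\end{equation}

\begin{dt}
The obstruction class is $e(\Gamma,\cU):=[c]\in H^2(\Gamma,T)$. We say that $\Gamma$ lifts to $\cU$ if this class vanishes, i.e.\ if the extension $\tilde\Gamma$ splits.
\end{dt}

\subsection{Functoriality}

We will need the following rules.

\begin{re}\label{funct}
Let $\cU$ be a $\Gamma$-invariant torsor of type $\lambda:M\to\Pic(X)$.
\begin{enumerate}
\item For a morphism $\Gamma'\to\Gamma$, the class $e(\Gamma',\cU)$ is the pull-back of $e(\Gamma,\cU)$.
\item Let $\mu:M'\to M$ be a morphism of $\Gamma$-modules, finitely generated over $\Z$. If $\Gamma$ lifts to $\cU$, it lifts to the torsor of type $\lambda\circ\mu$.
\item For a fixed $\Gamma$-module $M$, the class $e(\Gamma,\cU)$ is additive in $\lambda$.
\item Let $p:X'\to X$ be a flat morphism between manifolds as above, equivariant for birational actions of $\Gamma$. Then $e(\Gamma,p^*\cU)=e(\Gamma,\cU)$.
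\item If $\Gamma$ acts biregularly and fixes a point, then it lifts to $\cU$.
\end{enumerate}
\end{re}

\begin{proof}
The first claim is clear. The torsors in (2), (3) and (4) are obtained by change of structure group, contracted product and fibre product respectively. Lifts induce lifts under these operations, and the claims follow from (\ref{cocycle}). For (5), choose $u\in\cU$ above the fixed point. Each $g$ has exactly one lift fixing $u$, and these lifts form a group.
\end{proof}

\section{Fundamental properties of birational automorphism groups}

In this section $Y$ is a simply connected projective Calabi--Yau manifold. The group $M:=\Pic(Y)$ is then free, so $K_Y$ is trivial and $T:=T_Y$ is a torus.

\subsection{The order of the obstruction class}

We will use a lemma of Tits \cite[Lemma 4.1]{Ti}: \emph{if $k$ is a finitely generated field and $a\in k^*$ has infinite order, then $k$ embeds in a local field $K$ in which $|a|\ne1$.}

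\begin{thry}\label{torsion}
For any finitely generated subgroup $\Gamma\subset\Bir(Y)$, the class $e(\Gamma,\cU_Y)$ has finite order.
\end{thry}

\begin{proof}
Since $\C^*$ is divisible, evaluation of cocycles on cycles gives an isomorphism
\begin{equation}\label{uct}
H^2(\Gamma,\Hom(M,\C^*))\simeq\Hom(H_2(\Gamma,M),\C^*).
\end{equation}
We have to show that the morphism defined by the cocycle $c$ has finite image.

Choose a trivialisation $\omega$ of $K_Y$, a point $y_0\in Y$ and a rational section $\sigma$ of $\cU_Y$. Such a section exists because $T$ is a torus. Choose also lifts of finitely many generators of $\Gamma$, and take each $s_g$ to be a word in these lifts and their inverses. There is a finitely generated field $k\subset\C$ over which $Y$, the torsor $\cU_Y$ (under the split torus), and all these data are defined.

For $g\in\Gamma$ define $f_g\in\Hom(M,k(Y)^*)$ by
$$s_g(\sigma(y))=f_g(y)\,\sigma(g(y)).$$
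Applying (\ref{cocycle}) to $\sigma(y)$, we obtain
\begin{equation}\label{fg}
(g\cdot f_h(y))\,f_g(h(y))=c(g,h)\,f_{gh}(y).
\end{equation}
The field $k$ is algebraically closed in $k(Y)$, so $c(g,h)\in\Hom(M,k^*)$. Therefore the value $a:=\langle c,z\rangle$ of $c$ on any $2$-cycle $z$ belongs to $k^*$. Since $k$ contains only finitely many roots of unity, it suffices to prove the following

\medskip
\noindent\textbf{Claim:} $a$ is a root of unity.
\medskip

Suppose not, and choose a local field $K\supset k$ with $|a|\ne1$. The set $Y(K)$ contains $y_0$. By Lemma \ref{measure} proved below, it carries a $\Gamma$-invariant probability measure $\nu$, and we can define $\beta(g)\in\Hom(M,\R)$ by
$$\beta(g)(m):=\int_{Y(K)}\log|f_g(m)|\,d\nu .$$
Take logarithms of absolute values in (\ref{fg}) and integrate. As $h$ preserves $\nu$, we get
$$\log|c(g,h)|=g\cdot\beta(h)+\beta(g)-\beta(gh).$$
So $\log|c|$ is a coboundary with values in $\Hom(M,\R)$, and it vanishes on cycles. Hence $\log|a|=\langle\log|c|,z\rangle=0$, which contradicts the choice of $K$.
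\end{proof}

\begin{lm}\label{measure}
Let $K$ be a local field of characteristic $0$, and let $Z$ be a smooth, geometrically integral, projective $K$-variety with trivial canonical bundle and $Z(K)\neq\emptyset$. There is a probability measure $\nu$ on $Z(K)$ such that:
\begin{enumerate}
\item proper Zariski closed subsets have measure zero, and $\log|f|\in L^1(\nu)$ for every $f\in K(Z)^*$;
\item every birational automorphism defined over $K$ preserves $\nu$.
\end{enumerate}
\end{lm}

\begin{proof}
A trivialisation $\omega$ of $K_Z$ defines a measure $|\omega|$ on the compact $K$-analytic manifold $Z(K)$, with positive continuous density in every chart \cite[Chapter II]{We}. Let $\nu$ be its normalisation.

(1) A non-zero regular function has non-zero analytic germ at every $K$-point of its domain. By Weierstrass preparation, in suitable coordinates this germ is a unit times a monic polynomial $P$ in the last coordinate, with bounded coefficients. Factor $P$ over $\bar K$. The integral of $\big|\log|x-b|\big|$ over a bounded disc in $K$ is bounded uniformly for bounded $b\in\bar K$. Both assertions now follow from Fubini's theorem and compactness.

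(2) Let $g$ be such an automorphism. The form $g^*\omega$ is regular, so $g^*\omega=\kappa\omega$ with $\kappa\in K^*$. By (1), $g$ is an analytic isomorphism between open sets of full measure. By the change of variables formula it multiplies $|\omega|$ by a constant. This constant is $1$, because the total mass is finite and positive.
\end{proof}

\subsection{Vanishing theorems}

The following condition is the degree $2$ part of goodness in the sense of Serre.

\begin{dt}
A group $G$ has property $(V)$ if for every finite index subgroup $G'\subset G$, every finite $G'$-module $B$ and every $\alpha\in H^2(G',B)$, the restriction of $\alpha$ to some finite index subgroup of $G'$ vanishes.
\end{dt}

It suffices to consider trivial modules $B$. Note also that $G$ has property $(V)$ if and only if one, or equivalently each, of its finite index subgroups has it.

\begin{re}\label{V}
\begin{enumerate}
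\item Free groups, finitely generated abelian groups and fundamental groups of closed aspherical surfaces have property $(V)$.
\item A retract of a group with property $(V)$ has property $(V)$.
\item Let $G\to\bar G$ be an epimorphism with finite kernel. If $\bar G$ has property $(V)$, then a finite index subgroup of $G$ maps injectively to $\bar G$. In particular $G$ has property $(V)$.
\end{enumerate}
\end{re}

\begin{proof}
(1) Each of these three classes is stable under passing to finite index subgroups. A free group has $H^2=0$. A class in $H^2(\Z^d,B)=\Hom(\Lambda^2\Z^d,B)$ vanishes on $|B|\Z^d$. For a closed oriented aspherical surface we have $H^2=B$, pull-back to a connected cover is multiplication by its degree, and there are covers of every degree.

(2) Let $r:G\to H$ be a retraction, $H'\subset H$ a finite index subgroup and $\alpha\in H^2(H',B)$. If $r^*\alpha$ vanishes on a finite index subgroup $G''\subset r^{-1}(H')$, then $\alpha$ vanishes on $G''\cap H'$.

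(3) Let $F$ be the kernel. Its centraliser $Z$ has finite index in $G$, and is a central extension of its image in $\bar G$ by the finite group $Z\cap F$. This extension splits over a finite index subgroup. The image of a splitting has the required properties.
\end{proof}

\begin{pr}\label{criterion}
Let $\Gamma\subset\Bir(Y)$ be finitely generated with property $(V)$. Then a finite index subgroup of $\Gamma$ lifts to $\cU_Y$.
\end{pr}

\begin{proof}
By Theorem \ref{torsion}, the class $e(\Gamma,\cU_Y)$ is annihilated by an integer $d\ge1$. The exact sequence of $\Gamma$-modules
$$1\to T[d]\to T\xrightarrow{\ t\mapsto t^d\ }T\to1$$
shows that it comes from $H^2(\Gamma,T[d])$. The module $T[d]$ is finite, so property $(V)$ applies.
\end{proof}

Property $(V)$ alone would not suffice. For instance, a central extension of $\Z^2$ by $\C^*$ whose commutator is not a root of unity splits over no subgroup of finite index.

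\subsection{The action on the Picard group}

We denote by $\overline{\Bir}(Y)$ the image of $\Bir(Y)$ in $\GL(M)$. The following fact is well known.

\begin{re}\label{kernel}
The morphism $\Bir(Y)\to\overline{\Bir}(Y)$ has finite kernel.
\end{re}

\begin{proof}
An element of the kernel preserves the class of a very ample line bundle $L$, and is an isomorphism in codimension $1$. It is therefore the restriction of a projective transformation of $\mathbb P(H^0(Y,L)^*)$. The projective transformations preserving $Y$ form an algebraic group whose Lie algebra embeds in the space of holomorphic vector fields on $Y$. This space is zero, because $Y$ is a product of hyperk\"ahler and strict manifolds \cite{Be}.
\end{proof}

\section{The lifting of birational automorphisms}

For a simply connected manifold, Proposition \ref{criterion} and Remarks \ref{V} and \ref{kernel} lead to a problem about groups of integer matrices:

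\begin{pb}
Show that $\overline{\Bir}(Y)$ is finitely generated and has property $(V)$.
\end{pb}

\subsection{The case of hyperk\"ahler manifolds}

Let $X$ be a projective hyperk\"ahler manifold of Picard number $\rho$. The Beauville--Bogomolov form makes $N:=\Pic(X)$ an integral lattice of signature $(1,\rho-1)$. We recall:

\begin{thry}[Markman {\cite[Theorem 6.18, Lemma 6.23]{Ma}}]\label{Markman}
The image of the group of Hodge monodromy operators of $X$ has finite index in $\Or(N)$. It is the semi-direct product
$$W\rtimes\overline{\Bir}(X),$$
where the normal subgroup $W$ is generated by the reflections in the classes of prime exceptional divisors.
\end{thry}

\begin{thry}\label{HK}
Let $X$ be a projective hyperk\"ahler manifold. Then $\Bir(X)$ has a torsion free subgroup of finite index which lifts to $\cU_X$.
\end{thry}

\begin{proof}
The group $\Or(N)$ is finitely generated \cite{BHC}, and it has property $(V)$ by Theorem \ref{ON} proved in the appendix. By Theorem \ref{Markman}, $\overline{\Bir}(X)$ is a retract of a finite index subgroup of $\Or(N)$. So it is finitely generated and has property $(V)$, by Remark \ref{V}(2).

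By Remarks \ref{kernel} and \ref{V}(3), a finite index subgroup $\Gamma\subset\Bir(X)$ maps isomorphically onto a finite index subgroup of $\overline{\Bir}(X)$. We may assume that $\Gamma$ acts trivially on $N/3N$, so that it is torsion free by Minkowski's lemma. It remains to apply Proposition \ref{criterion} to $\Gamma$.
\end{proof}

Regular functions extend across subsets of codimension $2$, so we obtain:

\begin{co}
For a projective hyperk\"ahler manifold $X$, a finite index subgroup of $\Bir(X)$ acts by $\C$-algebra automorphisms on the Cox ring
$$H^0(\cU_X,\cO)=\bigoplus_{L\in\Pic(X)}H^0(X,L),$$
inducing the natural action on complete linear systems.
\end{co}

\subsection{The case of Picard number at most three}

Here we do not need to know whether $\Bir(Y)$ is finitely generated.

\begin{pr}\label{rho3}
Let $Y$ be a simply connected projective Calabi--Yau manifold of Picard number $\rho\le3$. Then $\Bir(Y)$ has a torsion free subgroup of finite index which lifts to $\cU_Y$.
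\end{pr}

\begin{proof}
The big cone in $\Pic(Y)\otimes\R$ is open and convex, and its closure contains no line. Its projectivisation $\Omega$ is thus a properly convex domain of dimension $\rho-1\le2$. The discrete group $\overline{\Bir}(Y)$ preserves the Hilbert metric of $\Omega$ and acts properly on $\Omega$. A torsion free subgroup of finite index is therefore the fundamental group of an aspherical manifold of dimension at most $2$. So it is either free, possibly of infinite rank, or the fundamental group of a closed aspherical surface.

By Remarks \ref{kernel} and \ref{V}, the group $\Bir(Y)$ has a finite index subgroup $\Gamma$ of one of these two kinds. If $\Gamma$ is free, any extension of $\Gamma$ splits. Otherwise Proposition \ref{criterion} applies.
\end{proof}

\subsection{The case of products and \'etale quotients}

\begin{thry}\label{main}
Let $X$ be a projective Calabi--Yau manifold all of whose strict factors have Picard number at most $3$. Let $\Gamma\subset\Bir(X)$ be a subgroup and $\cU$ a $\Gamma$-invariant torsor on $X$. Then a finite index subgroup of $\Gamma$ lifts to $\cU$. In particular the conjecture holds for $X$, for both $\Aut(X)$ and $\Bir(X)$.
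\end{thry}

\begin{proof}
The group $\pi_1(X)$ is finitely generated, so the subgroup defining the cover (\ref{BB}) contains a characteristic subgroup of $\pi_1(X)$ of finite index. After replacing $A$ by an isogenous variety, we may assume that
$$p:\tilde X=A\times Y_1\times\dots\times Y_r\to X$$
is defined by a characteristic subgroup. Let $G$ be its Galois group.

Since big open sets have the same fundamental group as $X$, every element of $\Gamma$ is covered by a birational automorphism of $\tilde X$. These automorphisms form a group $\Delta$, which maps onto $\Gamma$ with kernel $G$. By Lemma \ref{product} proved below, $\Delta$ has a finite index subgroup
$$\Delta'\subset\Aut(A,a_0)\times\Bir(Y_1)\times\dots\times\Bir(Y_r),$$
where $\Aut(A,a_0)$ is the group of automorphisms fixing a point $a_0\in A$.

The group $\Aut(A,a_0)$ embeds in $\GL(H_1(A,\Z))$, so it has a torsion free subgroup of finite index. Using Theorem \ref{HK} and Proposition \ref{rho3}, we can replace $\Delta'$ by a finite index subgroup which is torsion free and lifts to $\cU_{Y_i}$ for every $i$. Then $\Delta'\cap G=\{1\}$, so $\Delta'$ maps isomorphically onto a finite index subgroup of $\Gamma$. By Remark \ref{funct}(4), it suffices to prove that $e(\Delta',p^*\cU)=0$.

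Since $H^1(Y_i,\cO_{Y_i})=0$, we have a $\Delta'$-equivariant decomposition
$$\Pic(\tilde X)=\Pic(A)\oplus\Pic(Y_1)\oplus\dots\oplus\Pic(Y_r).$$
The components of the type of $p^*\cU$ define $\Delta'$-invariant torsors $\cU_0$ on $A$ and $\cU_i$ on $Y_i$. By Remark \ref{funct}(3) and (4),
$$e(\Delta',p^*\cU)=\sum_{i=0}^re(\Delta',\cU_i).$$
The term $i=0$ vanishes by Remark \ref{funct}(5). The other terms vanish by Remark \ref{funct}(2), because $\Delta'$ lifts to the universal torsors $\cU_{Y_i}$.
\end{proof}

\begin{lm}\label{product}
There are a point $a_0\in A$ and a finite index subgroup of $\Delta$ whose elements have the form $\varphi_0\times\dots\times\varphi_r$, with $\varphi_0\in\Aut(A,a_0)$ and $\varphi_i\in\Bir(Y_i)$ for $i\ge1$.
\end{lm}

\begin{proof}
Holomorphic tensors on $Y_i$ are parallel for a Ricci-flat K\"ahler metric, and the holonomy representation is irreducible and non-trivial \cite{Be}. So $Y_i$ has no non-zero holomorphic vector fields or $1$-forms, and the endomorphisms of its tangent bundle are scalars. By the K\"unneth formula, the algebra of endomorphisms of the tangent bundle of $\tilde X$ is
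$$\End(\mathrm{Lie}\,A)\times\C^r .$$
Its primitive central idempotents are the projections onto the tangent bundles of the factors. Birational automorphisms act on this algebra by Hartogs' theorem, so a finite index subgroup of $\Delta$ fixes all these idempotents. If $\varphi$ belongs to this subgroup, its $i$-th component depends only on the $i$-th coordinate. Hence $\varphi=\varphi_0\times\dots\times\varphi_r$ with $\varphi_i$ birational. Being a birational automorphism of an abelian variety, $\varphi_0$ is affine.

Passing to a further subgroup of finite index, we may assume that every $\varphi$ commutes with the finite normal subgroup $G$. The group $G$ acts by affine maps on the Albanese variety $A$ of $\tilde X$. Since $H^0(X,\Omega^1_X)=0$, the linear part of this action has no non-zero invariant vector. Therefore the affine map
$$u:A\to A,\qquad u(a):=\sum_{g\in G}(g(a)-a)$$
has linear part $-|G|\,\mathrm{id}$, and $u^{-1}(0)$ is finite and non-empty. As $\varphi_0$ commutes with $G$, we have $u\circ\varphi_0=\ell\circ u$, where $\ell$ is the linear part of $\varphi_0$. So $\varphi_0$ permutes $u^{-1}(0)$. It suffices to take the stabiliser of a point $a_0$ of this set.
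\end{proof}

When $\Pic(X)$ has torsion, one may prefer to define the universal torsor using a free complement $M\subset\Pic(X)$ of the torsion subgroup. There are only finitely many such complements, so a finite index subgroup of $\Bir(X)$ preserves $M$. Theorem \ref{main} therefore covers this convention too.

\begin{ex}
Let $X$ be the quotient of a product of an abelian variety and projective hyperk\"ahler manifolds by a finite group acting freely, and suppose that $H^1(X,\cO_X)=0$. Then $X$ has no strict factor, so the conjecture holds for $X$. This includes the Enriques manifolds, i.e.\ the non-trivial \'etale quotients of projective hyperk\"ahler manifolds.
\end{ex}

\section{Appendix: The orthogonal group \texorpdfstring{$\Or(N)$}{O(N)}}

Let $N$ be a free abelian group of rank $n+1$ with an integral symmetric bilinear form $b$ of signature $(1,n)$, and put $q(v):=b(v,v)$. The statement used in the proof of Theorem \ref{HK} is

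\begin{thry}\label{ON}
The group $\Or(N)$ has property $(V)$.
\end{thry}

We claim no originality for this consequence of \cite{BHW}. We give a proof because we need it for non-cocompact groups of any dimension. It follows the method of hierarchies, which Grunewald, Jaikin-Zapirain and Zalesskii \cite{GJZ} used for Bianchi groups.

Let $\HH^n$ be a component of $\{x\in N\otimes\R\mid q(x)=1\}$. Fix a torsion free subgroup $\Gamma_0\subset\Or(N)$ of finite index which preserves $\HH^n$. For $n\ge2$ it has finite covolume \cite{BHC}. A discrete group of isometries of $\HH^n$ is \emph{geometrically finite} if each of its limit points is conical or bounded parabolic \cite{Bo}.

\begin{thry}[Bergeron--Haglund--Wise \cite{BHW}]\label{retract}
Every geometrically finite subgroup of $\Gamma_0$ is a retract of a finite index subgroup of $\Gamma_0$.
\end{thry}

Taking preimages under a retraction, we obtain:

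\begin{re}\label{sep}
Let $H\subset\Gamma_0$ be geometrically finite and $H'\subset H$ a finite index subgroup. There is a finite index subgroup $\Gamma'\subset\Gamma_0$ with $\Gamma'\cap H=H'$.
\end{re}

\begin{proof}[Proof of Theorem \ref{ON}]
For $n\le2$ the group $\Gamma_0$ is free or a closed surface group, so we may assume $n\ge3$.

There is a $\Gamma_0$-invariant family of open horoballs, possibly empty, with disjoint closures and finitely many orbits, such that $\Gamma_0$ acts cocompactly on the complement $\Theta$ of their union. The stabiliser of each horoball is finitely generated and virtually abelian, and acts cocompactly on the boundary horosphere.

\medskip
\noindent(1) \emph{An arrangement of hyperplanes.} The hyperplanes $v^\perp$ with $v\in N$ and $q(v)<0$ are dense among all hyperplanes of $\HH^n$. So there are finitely many compact simplices bounded by such hyperplanes, whose interiors have $\Gamma_0$-translates covering $\Theta$. Let $S\subset N$ be the union of the $\Gamma_0$-orbits of integral normal vectors to their facets, and put $\cH:=\{v^\perp\mid v\in S\}$.

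The form $q$ is bounded on $S$, and is negative definite on $x^\perp$ for every $x\in\HH^n$. Hence only finitely many members of $\cH$ meet a given compact set.

Following Millson \cite{Mi}, choose an integer $m>2\max_S|q|$ and let $\Gamma\subset\Gamma_0$ be the subgroup acting trivially on $N/mN$. Let $v\in S$ and $\gamma\in\Gamma$ be such that $v^\perp$ and $(\gamma v)^\perp$ have a common point $x\in\HH^n$. The Cauchy--Schwarz inequality in $x^\perp$ gives $|b(v,\gamma v)|\le|q(v)|$. Since $b(v,\gamma v)\equiv q(v)$ modulo $m$, we get $b(v,\gamma v)=q(v)$, and so $\gamma v=v$.

Thus $\cH$ is a union of finitely many $\Gamma$-orbits $\cH_1,\dots,\cH_s$. Each orbit consists of pairwise disjoint hyperplanes, and the stabiliser of a hyperplane preserves its two sides.

A \emph{chamber of level $j$}, for $0\le j\le s$, is a component of the complement of the hyperplanes in $\cH_1\cup\dots\cup\cH_j$. A \emph{wall of level $j$}, for $j\ge1$, is a non-empty intersection of a chamber of level $j-1$ with a member of $\cH_j$. Chambers and walls will be called \emph{cells}. They are convex and form a locally finite family.

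A chamber of level $s$ which meets $\Theta$ is contained in a translate of one of the simplices, so its stabiliser is trivial. Any other chamber of level $s$ lies in a horoball, so its stabiliser is finitely generated and virtually abelian. In both cases the stabiliser has property $(V)$.

\medskip
\noindent(2) \emph{There are finitely many $\Gamma$-orbits of cells, and the stabiliser $\Gamma_\sigma$ of any cell $\sigma$ is geometrically finite.}

A hyperplane which meets a horoball also meets its boundary. So the members of $\cH$ meeting a given horoball form finitely many orbits under its stabiliser. After shrinking the horoballs equivariantly, and enlarging $\Theta$ accordingly, we may assume that every member of $\cH$ which meets the closure of a horoball passes through its centre.

In the upper half-space model with this centre at infinity, these hyperplanes are vertical. Hence a cell which meets a horoball also meets its boundary, and every cell meets $\Theta$. By local finiteness and cocompactness, there are finitely many orbits of cells, and $\Gamma_\sigma$ acts cocompactly on $\bar\sigma\cap\Theta$.

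Let $\Lambda$ be the limit set of $\Gamma_\sigma$ and let $z\in\Lambda$. By convexity, the ray from any point of $\bar\sigma$ to $z$ lies in $\bar\sigma$. If $z$ is not the centre of a horoball, such a ray returns to $\bar\sigma\cap\Theta$ at arbitrarily large times. So $z$ is a conical limit point of $\Gamma_\sigma$.

Suppose now that $z$ is the centre of a horoball with boundary $\Sigma$, and place $z$ at infinity. By local finiteness again, the group $P:=\Gamma_\sigma\cap\Gamma_z$ acts cocompactly on $\bar\sigma\cap\Sigma$. Vertical projection onto $\Sigma$ maps both $\bar\sigma\cap\Theta$ and $\Lambda\setminus\{z\}$ into $\bar\sigma\cap\Sigma$. If $P$ were trivial, the set $\bar\sigma\cap\Theta$ would be bounded in the Euclidean sense. This is impossible, since it contains a $\Gamma_\sigma$-orbit and $z\in\Lambda$. So $P$ is an infinite parabolic group acting cocompactly on $\Lambda\setminus\{z\}$, which means that $z$ is a bounded parabolic point.

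\medskip
\noindent(3) \emph{The stabiliser of every chamber has property $(V)$.} We use descending induction on the level, the case of level $s$ having been treated in (1). The case of level $0$ is the theorem.

Let $C$ be a chamber of level $j-1$. It is cut by the pairwise disjoint walls of level $j$ which it contains. The dual graph is a tree, whose vertex set $\mathcal V$ consists of chambers of level $j$ and whose edge set $\mathcal E$ consists of these walls. Let $G\subset\Gamma_C$ have finite index. By (1) and (2), $G$ acts on this tree without inversions, with finitely many orbits and with geometrically finite stabilisers.

Let $B$ be a finite trivial module and $\alpha\in H^2(G,B)$. Orienting the edges invariantly, we obtain an exact sequence of $G$-modules
$$0\to B\to\Map(\mathcal V,B)\to\Map(\mathcal E,B)\to0 .$$
For every subgroup $G'\subset G$, Shapiro's lemma gives an exact sequence
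\begin{equation}\label{MV}
\prod_{\epsilon\in G'\backslash\mathcal E}H^1(G'_\epsilon,B)\xrightarrow{\ \delta\ }H^2(G',B)\to\prod_{w\in G'\backslash\mathcal V}H^2(G'_w,B),
\end{equation}
and these sequences are compatible with restriction.

By the induction hypothesis, $\alpha$ vanishes on a finite index subgroup of each vertex stabiliser $G_w$. Apply Remark \ref{sep} to representatives of the finitely many vertex orbits. We find a finite index normal subgroup $G_1\subset G$ such that $\alpha$ vanishes on $G_1\cap G_w$ for these representatives. By normality the same holds for all $w$. By (\ref{MV}), we can write $\alpha|_{G_1}=\delta((\beta_\epsilon))$ for a finite family of morphisms $\beta_\epsilon:(G_1)_\epsilon\to B$.

Using Remark \ref{sep} again, choose a finite index normal subgroup $G_2\subset G_1$ such that $G_2\cap(G_1)_\epsilon\subset\ker\beta_\epsilon$ for each of these edges. By normality, the restriction of $(\beta_\epsilon)$ to $G_2$ vanishes at every edge. Hence $\alpha|_{G_2}=0$.
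\end{proof}

\begin{thebibliography}{BHW}

\bibitem[Ba]{Ba} V. Batyrev, \emph{Birational Calabi--Yau $n$-folds have equal Betti numbers}, in: New trends in algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[BHW]{BHW} N. Bergeron, F. Haglund, D. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. (2) 83 (2011).

\bibitem[BHC]{BHC} A. Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962).

\bibitem[Bo]{Bo} B. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993).

\bibitem[CD]{CD} S. Cantat, R. Dujardin, \emph{Finite orbits for large groups of automorphisms of projective surfaces}, Compos. Math. 160 (2024).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. 54 (1987).

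\bibitem[FT]{FT} S. Filip, V. Tosatti, \emph{Universal affine bundles for compact complex manifolds}, arXiv:2607.05341.

\bibitem[GJZ]{GJZ} F. Grunewald, A. Jaikin-Zapirain, P. Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. 144 (2008).

\bibitem[HT]{HT} B. Hassett, Y. Tschinkel, \emph{Torsors and stable equivariant birational geometry}, Nagoya Math. J. 250 (2023).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Ma]{Ma} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011.

\bibitem[Mi]{Mi} J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

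\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972).

\bibitem[We]{We} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
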